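# Nonlinear stabilization of ring dark solitons in Bose–Einstein condensates at every chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computed spectra show that a ring-shaped barrier can stabilize a ring dark soliton near its linear limit. We prove that, up to an arbitrarily small deformation, a static potential can stabilize it at every chemical potential, nonlinearly and for all time. In fact, every real stationary state of the harmonically trapped Gross–Pitaevskii equation in two or three dimensions is a limit, in the energy norm, of nondegenerate local energy minimizers. The trap is changed only where the density is arbitrarily small. The stabilized states survive damping and small trap imperfections. In the Thomas–Fermi limit we also show that a purely repulsive ring with two gaps suffices to lock the π phase jump for all time.

## I. Introduction

Atomic Bose–Einstein condensates (BECs) support many kinds of nonlinear waves [1], and optical potentials of almost any shape are available to control them [2]. Dark solitons, which at rest are density notches with a phase jump of π, are among the best studied [3]. In more than one dimension they tend to bend and break into vortices. The ring dark soliton (RDS), whose notch is a circle, was introduced in optics [4] and later in BECs [5]. In a harmonic trap, computations find it unstable at every chemical potential μ [6], with more unstable azimuthal modes as μ grows [7].

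Following a proposal for soliton stripes [8], Wang *et al.* [9] added a radial Gaussian barrier and computed windows of barrier height in which the RDS is spectrally stable. These windows are interrupted by oscillatory instabilities, and the authors concluded that the mechanism works only near the linear limit. The same device was later applied to the three-dimensional RDS [10], and to multiple rings and rings around a vortex [11], at weak or intermediate nonlinearity. Stability windows for nodal states in an attractive well appear in Ref. [12]. All these results rest on computed spectra or finite-time simulations.

There is a structural obstacle to going further. A real state with a node is a saddle of the energy, whatever the potential. Its negative-energy modes can resonate with other modes, and arbitrarily weak damping destabilizes it.

Our aim is to remove this obstacle. We join the two sides of the notch by a weak loop that carries one quantum of circulation. Opposite points of the loop differ in phase by π, so the jump becomes an energy minimum.

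A trapped fluxoid was used as a phase bias in superconducting circuits by Majer, Butcher and Mooij [13]. Local minimizers with persistent currents or pinned vortices are also well known in Ginzburg–Landau theory [14–16]. We use the energy splitting of Lassoued and Mironescu [17], the local-minimizer argument of Kohn and Sternberg [18], and the idea of reducing weakly coupled cells to finitely many variables [19]. The new results are that a *prescribed* soliton is approximated in the energy norm by nondegenerate minimizers (Theorem 1), and that a simple barrier locks the ring for all time at large μ (Theorem 2).

Section II introduces the model and the phase picture behind the construction. Section III treats first the exactly nodal soliton, then the added potential, and then the Thomas–Fermi (TF) limit. Section IV discusses limitations and open questions.

## II. Model and mathematical set-up

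### A. The Gross–Pitaevskii equation

In dimension $d=2$ or $3$ we consider

$$
i\psi_t=\mathcal E(\psi):=-\tfrac12\Delta\psi+(V-\mu)\psi+|\psi|^2\psi,\qquad V=V_0+W. \tag{1}
$$

Here $V_0=\frac12\sum_n\Omega_n^2x_n^2$ with all $\Omega_n>0$. The perturbation $W$ is real, smooth and bounded together with its derivatives. The energy space $\Sigma$ has norm

$$
\|w\|_\Sigma^2=\int|\nabla w|^2+(1+2V_0)|w|^2,
$$

and it embeds compactly in $L^2\cap L^4$. Equation (1) is globally well posed in $\Sigma$ [20] and conserves

$$
F(\psi)=\int\tfrac12|\nabla\psi|^2+(V-\mu)|\psi|^2+\tfrac12|\psi|^4 .
$$

This functional is coercive and weakly lower semicontinuous. Stationary states, the zeros of $\mathcal E$ in $\Sigma$, are smooth and tend to zero at infinity. The two-dimensional RDS is a real radial stationary state with one nodal circle.

At a stationary state $\psi_*$ we have $F(\psi_*+w)=F(\psi_*)+Q(w)+O(\|w\|_\Sigma^3)$, where

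$$
Q(w)=\int\tfrac12|\nabla w|^2+(V-\mu+|\psi_*|^2)|w|^2+2(\operatorname{Re}\bar\psi_*w)^2 .
$$

We call $\psi_*$ a **nondegenerate local minimizer** if $Q\ge0$ and $Q$ vanishes only on real multiples of $i\psi_*$.

Thermal damping is commonly modeled by $(i-\gamma)\psi_t=\mathcal E(\psi)$ with $\gamma>0$ [21]. This is a semilinear parabolic equation, well posed in $\Sigma$, for which

$$
\frac{dF}{dt}=-\frac{2\gamma}{1+\gamma^2}\|\mathcal E(\psi)\|_2^2. \tag{2}
$$

### B. The phase picture for the ring dark soliton

Let $\eta>0$ be a stationary state and write $\psi=\eta u$. Integration by parts and density give the splitting [17]

$$
F(\eta u)=-\tfrac12\int\eta^4+G(u),\qquad G(u)=\tfrac12\int\eta^2|\nabla u|^2+\eta^4f^2,\qquad f=1-|u|^2. \tag{3}
$$

A critical point of $G$ satisfies

$$
\int\tfrac12\eta^2\nabla u\cdot\nabla\bar v-\eta^4fu\bar v=0\qquad\text{whenever }\eta v\in\Sigma. \tag{4}
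$$

For $v=(1-1/|u|)_+u$ the real parts of both terms are nonnegative, which shows that $|u|\le1$. The second variation at a critical point is

$$
Q(\eta v)=\int\tfrac12\eta^2|\nabla v|^2-\eta^4f|v|^2+2\eta^4(\operatorname{Re}\bar uv)^2. \tag{5}
$$

The weight $\eta$ can be designed, because a smooth positive function is stationary for the potential

$$
V=\mu-\eta^2+\frac{\Delta\eta}{2\eta}. \tag{6}
$$

Suppose that $\eta$ consists of weakly linked cells, with $u\approx z_j$ on cell $j$ and $|z_j|=1$. A link then costs an energy proportional to $|z_j-z_l|^2$. For a single link, a phase difference of π is the maximum. For six cells in a cycle, with $z_j=e^{i(\pi j/3+\theta_j)}$, we have instead

$$
\sum_{j\in\mathbb Z_6}|z_{j+1}-z_j|^2=6+\tfrac12\sum_{j\in\mathbb Z_6}(\theta_{j+1}-\theta_j)^2+O(|\theta|^3). \tag{7}
$$

This is a local minimum at which opposite cells differ in phase by π. We will take these two cells to be the two sides of the soliton, and hide the other four in its notch.

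## III. Results

### A. Basic properties of the ring dark soliton

The following facts are standard. We include the arguments because they show what is gained by producing a minimizer.

**Proposition 1.**

(a) *For any $W$, a real stationary state $\phi$ that changes sign has a direction with $Q<0$ that preserves the atom number to first order. It is linearly unstable for every damping $\gamma>0$.*

(b) *Let $\psi_*$ be a nondegenerate local minimizer, and put $D(\psi)=\min_\alpha\|\psi-e^{i\alpha}\psi_*\|_\Sigma$. Then:*

1. *all Bogolyubov–de Gennes eigenvalues are imaginary, and no mode has negative energy;*
2. *if $D(\psi(0))$ is small, the solution of (1) satisfies $D(\psi(t))\le CD(\psi(0))$ for all $t\in\mathbb R$;*
3. *with any damping $\gamma>0$, $D(\psi(t))$ decays exponentially for such data;*
4. *$\psi_*$ persists as a nondegenerate local minimizer under small changes of $\mu$, and of $W$ in $L^\infty$.*

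*Proof.* (a) The operator $-\frac12\Delta+V-\mu+\phi^2$ has the sign-changing null vector $\phi$. Its real ground state $\chi$ therefore has a negative eigenvalue. Hence $Q(i\chi)<0$, while $\operatorname{Re}\int\phi\,i\chi=0$.

Let $\mathcal L$ be the real-linear self-adjoint operator of $Q$, and let $-\nu$ be its negative eigenvalue closest to zero. Then $\|\mathcal Lw\|_2^2\ge-\nu Q(w)$. The linearized damped flow obeys $dQ/dt=-2\gamma(1+\gamma^2)^{-1}\|\mathcal Lw\|_2^2$. Starting from $i\chi$, the quantity $-Q$ thus grows exponentially.

(b) The linearized flow of (1) conserves $Q$. A mode with an eigenvalue off the imaginary axis decays in one time direction, so it has $Q=0$. Since $Q\ge0$, it lies in $\ker\mathcal L$ and is constant in time, a contradiction. This proves 1, using only $Q\ge0$.

The form $Q$ is $\frac12\|\cdot\|_\Sigma^2$ plus a compact form. It is therefore coercive on the real $\Sigma$-orthogonal complement of $i\psi_*$. Write $\psi=e^{i\alpha}(\psi_*+w)$ with the optimal $\alpha$, so that $w$ lies in this complement. For small $w$,

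$$
c\|w\|_\Sigma^2\le F(\psi)-F(\psi_*)\le C\|w\|_\Sigma^2,\qquad \operatorname{Re}\int\bar w\,\mathcal E(\psi_*+w)\ge c\|w\|_\Sigma^2 .
$$

Conservation of $F$ gives 2. The same bounds give $\|\mathcal E(\psi)\|_2^2\ge c(F(\psi)-F(\psi_*))$, and (2) gives 3. The implicit function theorem on the complement, together with phase invariance, gives 4. ∎

Part (a) applies in particular to the spectrally stable real solitons of Refs. [9–11]. To obtain a minimizer, the soliton must be deformed into a complex state. We now show that the deformation can be arbitrarily small.

### B. Adding the perturbation potential

**Theorem 1.** *Let $d\in\{2,3\}$, let $\phi$ be any real sign-changing stationary state of (1) with $W=0$, at any $\mu$, and let $\varepsilon>0$. There exist a perturbation $W$ supported in $\{|\phi|<\varepsilon\}$ and a nondegenerate local minimizer $\psi_*$ for $V_0+W$, at the same $\mu$, such that*

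$$
\|\psi_*-\phi\|_\Sigma<\varepsilon,\qquad |\psi_*|\le|\phi|+\varepsilon\ \text{ everywhere}.
$$

*If the nodal set $Z$ of $\phi$ is compact, $W$ can also be taken to be supported within distance $\varepsilon$ of $Z$.*

The compact case covers the RDS, concentric rings and spherical shells. The general case also covers planar solitons and the three-dimensional RDS. The pointwise bound says that the notch stays dark.

*Proof.* We choose the parameters in the order $\delta,s,b,\tau$, and constants may depend on earlier choices. Let $\mathcal N=\{|\phi|<\varepsilon\}$. If $Z$ is compact, intersect this set with the open $\varepsilon$-neighborhood of $Z$.

**Step 1: cells.** Fix a smooth $\beta:\mathbb R\to[0,1]$ that vanishes exactly on $(-\infty,1]$, equals $1$ on $[2,\infty)$, and equals $e^{-1/(y-1)}$ for $y$ just above $1$. By Sard's theorem there are arbitrarily small $\delta>0$ for which $\pm\delta$ are regular values of $\phi$. Put

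$$
\zeta=\beta(|\phi|/\delta)\,|\phi|,\qquad A_\delta=\{|\phi|\le2\delta\}.
$$

If $Z$ is compact, fix a closed ball containing $Z$ in its interior, and take $2\delta<|\phi|$ on its boundary. In that case we intersect $A_\delta$ with the ball and put $\zeta=|\phi|$ outside the ball.

The set $\{\zeta>0\}$ has finitely many components $D_j$, which we call cells. They have disjoint closures and compact smooth boundaries. Let $\zeta_j=\zeta\mathbf 1_{D_j}$, and let $z_j^\circ=\pm1$ be the sign of $\phi$ on $D_j$. For small $\delta$ we have $A_\delta\subset\mathcal N$ and, by dominated convergence,

$$
\Big\|\sum_j z_j^\circ\zeta_j-\phi\Big\|_\Sigma<\varepsilon/4 .
$$

**Step 2: links and islands.** Fix a point in one cell $D_0$. From it draw distinct rays, one meeting each other cell, all transversal to the cell boundaries. Sard's theorem allows this. The pieces of these rays between successive cells are disjoint closed segments that connect all the cells. Keep a spanning tree of such segments.

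A segment between cells of equal sign is kept as one *link*. A segment between cells of opposite sign is replaced by two nearby parallel segments, and two small balls are centered on each of them. The two cells and the four balls are then joined by six disjoint links in a hexagon.

The balls become additional cells, which we call islands. On an island with center $x_j$ and radius $a$, put

$$
\zeta_j=s\exp\!\big[-1/(1-|x-x_j|^2/a^2)\big].
$$

Choose $s>0$ so small that the $\Sigma$-norms of these functions, and also their maxima, sum to less than $\varepsilon/4$. Give the islands unit values $z_j^\circ$ so that the phase advances by $\pi/3$ along each link around each hexagon. This is consistent with the signs already assigned.

From now on $\zeta=\sum_j\zeta_j$ includes the islands, and $\Gamma$ is the complement of the closures of all cells.

**Step 3: the potential.** For each link $e$ choose $0\le q_e\in C_c^\infty(\mathcal N)$, positive on $e$. Take the supports to be disjoint, each meeting the closures of only the two cells joined by $e$.

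Choose also a smooth $q_*\ge0$, supported in $\mathcal N$ and positive on $\overline\Gamma$. Outside a large ball, let $q_*=0$ if $Z$ is compact, and $q_*=\exp(-\frac12\sum_n\Omega_nx_n^2)$ otherwise. For $b>0$ and $0<\tau\le1$ set

$$
q=\sum_eq_e+bq_*,\qquad \eta_\tau=\zeta+\tau q .
$$

The function $\eta_\tau$ is smooth and positive, and we define $V$ from it by (6). Outside $A_\delta\cup\operatorname{supp}q$ we have $\eta_\tau=|\phi|$, so $W=0$ there. If $Z$ is not compact, then $W=\mu-\frac12\sum_n\Omega_n-\eta_\tau^2$ far away. In both cases $W$ is admissible and has the required support.

Let $X=\{v:\eta_1v\in\Sigma\}$, with norm $\|\eta_1v\|_\Sigma$. The quotients of $\eta_\tau$, $\zeta_j$ and $q$ by $\eta_1$ are smooth, and are constant outside a ball. They are therefore bounded multipliers on $\Sigma$. In particular $X=\{v:\eta_\tau v\in\Sigma\}$ for all $\tau$, and as a set $X$ does not depend on $b$.

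For $g=\zeta_j$ or $g=\eta_1$ we have $g\Delta g\ge(2V_0-C)g^2$. Near $\partial D_j$ this holds because the exponential cutoff makes $\Delta\zeta_j/\zeta_j\to+\infty$. At infinity it follows from (1) or from the Gaussian formula. The identity

$$
\int g^2|\nabla v|^2=\int|\nabla(gv)|^2+g\Delta g\,|v|^2
$$

now gives $\|gv\|_\Sigma^2\le\|g\nabla v\|_2^2+C\|gv\|_2^2$ on $X$.

Define the cell means $m_j(v)=\int\zeta_j^2v\big/\int\zeta_j^2$, and let $m(v)$ be their vector. The embedding $\Sigma\subset L^2$ is compact and $\{g>0\}$ is connected, so the usual compactness proof of the Poincaré inequality yields

$$
\|\zeta_j(v-m_j(v))\|_\Sigma\le C\|\zeta_j\nabla v\|_2,\qquad \|v\|_X\le C\big(\|\eta_1\nabla v\|_2+|m_0(v)|\big). \tag{8}
$$

Finally, put

$$
N_\tau(v)=\tau^{-2}\|\eta_\tau\nabla v\|_2^2+|m(v)|^2 .
$$

We have $\eta_\tau\ge\tau\eta_1$ and $\eta_\tau\ge\zeta$. By (8), any bound on $N_\tau(v)$ implies, uniformly in $\tau$ and for $p=2,4$,

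$$
\|v\|_X\le C,\qquad \|\zeta_j(v-m_j(v))\|_\Sigma+\|\eta_\tau(v-m_j(v))\|_{L^p(D_j)}\le C\tau. \tag{9}
$$

**Step 4: the reduced energy.** For a complex vector $z$ let

$$
\mathcal K(z)=\inf\Big\{\int_\Gamma q^2|\nabla v|^2:\ v\in X,\ v=z_j\text{ on }D_j\text{ for all }j\Big\}.
$$

By (8) there is a unique minimizer, and it has the form $\sum_jz_jp_j$ with real $p_j\in X$. Thus $\mathcal K(z)=\sum K_{jl}\bar z_jz_l$, where $K_{jl}=\int_\Gamma q^2\nabla p_j\cdot\nabla p_l$.

As $b\downarrow0$, $\mathcal K$ decreases to the corresponding infimum with $b=0$. The supports of the $q_e$ are disjoint, so a partition of unity splits this infimum into

$$
\mathcal K_0(z)=\sum_{e=(j,l)}k_e|z_j-z_l|^2 .
$$

Each $k_e$ is positive, because $q_e$ is bounded below on a thin cylinder whose ends lie in the two cells. We normalize the $q_e$ so that $k_e=1$.

The graph of links is connected. By (7), $z^\circ$ is therefore a local minimum of $\mathcal K_0$ on the torus $\{|z_j|=1\}$, nondegenerate modulo the global phase. By the implicit function theorem, $\mathcal K$ has such a minimum $z^*$ near $z^\circ$ when $b$ is small. Fix $b$ so that also $\|\sum_j(z_j^*-z_j^\circ)\zeta_j\|_\Sigma<\varepsilon/4$.

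Criticality of $z^*$ means that the numbers $\Lambda_j=\frac12\bar z_j^*(Kz^*)_j$ are real. Expanding $\frac12\mathcal K(z^*e^{i\theta})$ to second order, nondegeneracy reads

$$
\tfrac12\mathcal K(y)-\sum_j\Lambda_j|y_j|^2>0\qquad\text{if }y_j=i\theta_jz_j^*\text{ with }\theta\text{ real and nonconstant}. \tag{10}
$$

**Step 5: a local minimizer.** Let $\mathcal O=\{e^{i\alpha}z^*\}$. Choose $\varrho>0$ so that $\mathcal K(z)>\mathcal K(z^*)$ for all $z$ on the torus with $0<\operatorname{dist}(z,\mathcal O)\le\varrho$.

Let $u_\tau$ minimize $G$, with weight $\eta_\tau$, subject to $\operatorname{dist}(m(u),\mathcal O)\le\varrho$. It exists because the constraint is weakly closed. Write $f_\tau=1-|u_\tau|^2$. Comparison with $v^*=\sum_jz_j^*p_j$ gives

$$
G(u_\tau)\le\tfrac12\tau^2\mathcal K(z^*)+O(\tau^4). \tag{11}
$$

Hence $N_\tau(u_\tau)$ is bounded. By (9), every sequence $\tau\to0$ has a subsequence along which $u_\tau\rightharpoonup u_0$ in $X$ and $m(u_\tau)\to z$, with $u_0=z_j$ on $D_j$. Since $\int\zeta^4f_\tau^2=O(\tau^2)$, all $|z_j|=1$. Lower semicontinuity and (11) give

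$$
\mathcal K(z)+\limsup\tau^{-2}\|\eta_\tau^2f_\tau\|_2^2\le\int_\Gamma q^2|\nabla u_0|^2+\limsup\tau^{-2}\|\eta_\tau^2f_\tau\|_2^2\le\mathcal K(z^*).
$$

The choice of $\varrho$ forces $z\in\mathcal O$ and equality throughout. After adjusting the global phase of $u_\tau$, we obtain

$$
m(u_\tau)\to z^*,\qquad u_\tau\rightharpoonup v^*,\qquad \|\eta_\tau^2f_\tau\|_2=o(\tau). \tag{12}
$$

For small $\tau$ the constraint is inactive. Thus $\psi_\tau=\eta_\tau u_\tau$ is a local minimizer of $F$, with $Q\ge0$ and $|u_\tau|\le1$. By (9), $\psi_\tau\to\sum_jz_j^*\zeta_j$ in $\Sigma$. Also $|\psi_\tau|\le|\phi|+\varepsilon/4+\tau q$. Both estimates of the theorem follow for small $\tau$.

**Step 6: nondegeneracy.** Testing (4) with $p_j$ gives

$$
\tfrac12\tau^2\int_\Gamma q^2\nabla u_\tau\cdot\nabla p_j=\int_{D_j}\eta_\tau^4f_\tau u_\tau+O(\tau^4).
$$

The integral on the left tends to $(Kz^*)_j$. On the right, replacing $u_\tau$ by $m_j(u_\tau)$ costs $o(\tau^2)$, by (9), (12) and the Cauchy–Schwarz inequality. Therefore

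$$
\tau^{-2}\int_{D_j}\eta_\tau^4f_\tau\to\Lambda_j. \tag{13}
$$

Suppose that the null space of $Q$ has real dimension at least two along a sequence $\tau\to0$. We can then choose $v_\tau$ with

$$
Q(\eta_\tau v_\tau)=0,\qquad N_\tau(v_\tau)=1,\qquad \operatorname{Im}\big(\bar z_0^*\,m_0(v_\tau)\big)=0 .
$$

Along a subsequence, $m(v_\tau)\to y$, and $v_\tau$ converges weakly in $X$ to a function equal to $y_j$ on $D_j$. By (9),

$$
\big\|\eta_\tau^2\big(|v_\tau|^2-|m_j(v_\tau)|^2\big)\big\|_{L^2(D_j)}\le C\tau,\qquad \int_\Gamma\eta_\tau^4f_\tau|v_\tau|^2=O(\tau^4).
$$

Combining these bounds with (12), (13) and (5), we find

$$
\frac{\|\eta_\tau\nabla v_\tau\|_2^2}{2\tau^2}+\frac2{\tau^2}\int\eta_\tau^4(\operatorname{Re}\bar u_\tau v_\tau)^2\ \longrightarrow\ \sum_j\Lambda_j|y_j|^2. \tag{14}
$$

If $y=0$, the first term tends to $1/2$, which is impossible. So $y\neq0$.

The second term is bounded, while $\zeta_ju_\tau\to\zeta_jz_j^*$ and $\zeta_jv_\tau\to\zeta_jy_j$ in $L^4$. Hence $\operatorname{Re}\bar z_j^*y_j=0$, that is, $y_j=i\theta_jz_j^*$ with $\theta_j$ real. Our normalization gives $\theta_0=0$, so $\theta$ is nonconstant.

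Lower semicontinuity in (14) now gives $\frac12\mathcal K(y)\le\sum_j\Lambda_j|y_j|^2$, contradicting (10). For small $\tau$ the null space is therefore spanned by $i\psi_\tau$, and we take $\psi_*=\psi_\tau$. ∎

The theorem fails in one dimension. There every stationary state in $\Sigma$ is real up to a constant phase, so by Proposition 1(a) a local minimizer cannot change sign. The transverse direction, which causes snaking, is also what makes room for the stabilizing loop.

### C. The ring dark soliton in the Thomas–Fermi limit

The potential of Theorem 1 is finely structured. At large $\mu$, a much simpler one locks the ring.

Take $d=2$ and $V_0=r^2/2$. Let $\xi=\mu^{-1/2}$ be the healing length, and let $r_c=R\sqrt\mu$ with $R\in(0,\sqrt2)$ fixed. The value $R=1/\sqrt2$ is the equilibrium radius found for the unperturbed RDS [9]. The TF profile of the soliton is

$$
\phi_{\rm TF}=\operatorname{sgn}(r_c-r)\,(\mu-r^2/2)_+^{1/2}.
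$$

Consider a ring of half-width $\sigma$ with two gaps of half-width $h$:

$$
B=\{(x,y):\ |r-r_c|\le\sigma,\ |y|\ge h\}.
$$

Let $W\ge0$ be any smooth function such that $W\ge\mu$ on $B$ and $W=0$ at distance greater than $\xi$ from $B$. We assume that, as $\mu\to\infty$,

$$
h/\xi\to\infty,\qquad (h/\sigma)\log\mu\to0,\qquad \sigma/r_c\to0. \tag{15}
$$

One example is $\sigma=1$ and $h=\mu^{-1/4}$. Put $F_0=\min_\Sigma F$ and $J=(\mu-r_c^2/2)\,h/\sigma$.

**Theorem 2.** *Fix $\delta>0$. For all large $\mu$ there is an open set $\mathcal W\subset\Sigma$, invariant under the flow of (1) and under phase rotations, with the following properties.*

1. *$F$ attains its infimum over $\mathcal W$, which equals $F_0+(\pi^2+o(1))J$. On $\partial\mathcal W$ we have $F=F_0+(\pi^2+\delta^2)J$.*
2. *Uniformly for $\psi\in\mathcal W$,*
$$
\min_\alpha\|\psi-e^{i\alpha}\phi_{\rm TF}\|_2\le\big(\delta/2+o(1)\big)\|\phi_{\rm TF}\|_2 .
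$$
*For the minimizers, the factor on the right is $o(1)$.*
3. *The minimizers are spectrally stable stationary states. They form a compact set that is Lyapunov stable in $\Sigma$.*

Thus every solution that starts in $\mathcal W$ stays near the ring profile for all time.

*Proof.* Divide all lengths and $\psi$ by $\sqrt\mu$, keeping the same letters. Then $\xi=1/\mu$, the ring has radius $R$, and $\sigma\to0$. Put

$$
\rho=(1-r^2/2)_+,\qquad \kappa=\rho(R)h/\sigma,\qquad L=\log\mu,\qquad \ell=\sqrt{h\xi}.
$$

Note that $\xi\ll\ell\ll h$ and $\kappa L\to0$. The positive ground state $\eta$ solves

$$
\tfrac12\xi^2\Delta\eta=(r^2/2+W/\mu-1+\eta^2)\eta,
$$

and $\eta\le1$ by the maximum principle. For $\psi=\eta u$, the splitting (3) becomes

$$
F-F_0=\mu\,\mathcal G(u),\qquad \mathcal G(u)=\tfrac12\int\eta^2|\nabla u|^2+\xi^{-2}\eta^4(1-|u|^2)^2,
$$

and $J=\mu\kappa$.

**Step 1: the ground state.** We claim the following uniform bounds:

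- (A) $\eta\le\sqrt\rho+o(1)$ everywhere.
- (B) $\eta^2\ge\rho-o(1)$ at distance at least $\ell$ from $B$.
- (C) $\eta\le C\exp[-c\operatorname{dist}(\cdot,\mathbb R^2\setminus B)/\xi]$ in $B$.

For (A), consider the disc of radius $\sqrt\xi$ about a point $P$, and let $\rho_+$ be the maximum of $\rho$ on it. The function

$$
S=\sqrt{\rho_+}+(3\xi)^{1/3}+|\cdot-P|^2/\xi
$$

exceeds $\eta$ on the boundary. At a positive interior maximum of $\eta-S$ we would have $3\xi\le(\eta^2-\rho_+)\eta\le\frac12\xi^2\Delta\eta\le2\xi$. Hence $\eta(P)\le S(P)$.

For (B), $W$ vanishes on the disc of radius $\ell/2$ about $P$. Let $\chi$ be the first Dirichlet eigenfunction of this disc, with $\chi(P)=\max\chi=1$. At an interior point $P'$ where $\eta/\chi$ is minimal, $\Delta\eta\ge-C\eta/\ell^2$. Therefore

$$
\eta(P)^2\ge\eta(P')^2\ge1-|P'|^2/2-C\xi^2/\ell^2 .
$$

For (C), we have $\xi^2\Delta\eta\ge c\eta$ in $B$. Compare $\eta$ with a modified Bessel function $I_0$ on the largest disc in $B$ centered at the given point.

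**Step 2: a trial state.** Let $\sigma'=\sigma-hL=(1-o(1))\sigma$. Let $\vartheta(r)$ rise linearly from $0$ to $\pi$ across the annulus $A=\{|r-R|\le\sigma'\}$, and be constant on either side. Put

$$
u^\circ=\cos\vartheta+i\,\omega(x)\sin\vartheta,\qquad \omega(x)=\max\{-1,\min\{1,2x/R\}\}.
$$

Only $A$ contributes to $\mathcal G(u^\circ)$. In the part of $A$ with $|y|>h$, bound (C) gives

$$
\eta\le Ce^{-chL/\xi}+Ce^{-c(|y|-h)/\xi}.
$$

The first term is smaller than any power of $\xi$. So is the second where $|x|<R/2$, and that region is negligible.

In the rest of $A$ we have $|u^\circ|=1$ and $|\nabla u^\circ|=\pi/(2\sigma')$. The two gaps have total area $(8+o(1))\sigma h$, and the part with $|y|>h$ contributes $O(\sigma\xi)$ to $\int_A\eta^2$. Using (A),

$$
\mathcal G(u^\circ)\le\frac{\pi^2}{8\sigma'^2}\Big[(8+o(1))\rho(R)\sigma h+O(\sigma\xi)\Big]=(\pi^2+o(1))\kappa. \tag{16}
$$

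**Step 3: phase drops across the gaps.** Consider any $u$ with $\mathcal G(u)\le(\pi^2+\delta^2)\kappa$. All estimates below are uniform over such $u$.

Let $h'=h-\ell$ and $I=[R-\sigma-5h,\,R+\sigma+5h]$, and fix $R_1\in(R,\sqrt2)$. Define two channels and two reservoirs:

$$
T_\pm=\{\pm x\in I,\ |y|\le h'\},\qquad D_{\rm in}=\{r<R-\sigma-h\},\qquad D_{\rm out}=\{R+\sigma+h<r<R_1\}.
$$

By (B), $\eta^2\ge c>0$ on these four sets. On each of them, therefore,

$$
\int|\nabla u|^2\le C\kappa,\qquad \int(1-|u|^2)^2\le C\xi^2\kappa. \tag{17}
$$

For $x\in I$, let $a_\pm(x)$ be the average of $u(\pm x,y)$ over $|y|\le h'$. Take any square $S\subset T_\pm$ of side $2h'$, and let $u_S$ be the mean of $u$ on it. The Poincaré inequality, (17) and $\xi\ll h$ give $|u_S|=1+o(1)$. Across the square,

$$
|a_\pm-u_S|\le\|\nabla u\|_{L^2(S)}=o(1).
$$

Hence $|a_\pm|=1+o(1)$ on all of $I$, and the phase drops

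$$
\Theta_\pm=\int_I\operatorname{Im}(a_\pm'/a_\pm)\,dx
$$

are well defined. They are weakly continuous in $u$, because weak convergence of $a_\pm$ in $H^1(I)$ implies uniform convergence. By (B) and the Cauchy–Schwarz inequality,

$$
\mathcal G(u)\ge(\rho(R)-o(1))\,h'\sum_\pm\int_I|a_\pm'|^2\ge(1-o(1))\,\frac\kappa2\,(\Theta_+^2+\Theta_-^2). \tag{18}
$$

Let $z_{\rm in}$ and $z_{\rm out}$ be the means of $u$ on the reservoirs. These domains are uniformly Lipschitz, so the planar Poincaré–Sobolev inequality gives, for $p\ge2$,

$$
\|u-z_{\rm in}\|_{L^p(D_{\rm in})}\le C\sqrt p\,\|\nabla u\|_{L^2(D_{\rm in})},
$$

and likewise on $D_{\rm out}$. The end squares of the channels lie in the reservoirs and have area at least $\xi^2$. By Hölder's inequality with $p=L$, their means differ from the reservoir means by $O(\sqrt{\kappa L})=o(1)$.

Both $a_+$ and $a_-$ thus run from $z_{\rm in}+o(1)$ to $z_{\rm out}+o(1)$. Consequently $|z_{\rm in}|=1+o(1)$ and

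$$
z_{\rm out}=e^{i\Theta_\pm}z_{\rm in}+o(1),\qquad \Theta_+-\Theta_-=2\pi n(u)+o(1),
$$

where the integer $n(u)$ is locally constant.

**Step 4: the energy well.** Define

$$
\mathcal W=\{\eta u\in\Sigma:\ \mathcal G(u)<(\pi^2+\delta^2)\kappa,\ n(u)=1\}.
$$

For $u^\circ$ we have $\Theta_\pm=\pm\pi+o(1)$, so $\eta u^\circ\in\mathcal W$ by (16). Since $n$ is locally constant, $\mathcal W$ is open and has the stated energy on its boundary. Conservation of $F$ and continuity in time make it invariant under the flow.

In $\mathcal W$, put $\theta=(\Theta_++\Theta_-)/2$. Then $\Theta_\pm=\theta\pm\pi+o(1)$, and Step 3 gives

$$
\mathcal G(u)\ge(\pi^2+\theta^2-o(1))\kappa,\qquad z_{\rm out}=-e^{i\theta}z_{\rm in}+o(1). \tag{19}
$$

Together with (16), this identifies the infimum.

A minimizing sequence in $\mathcal W$ has a weakly convergent subsequence. Lower semicontinuity of $F$ and weak continuity of $\Theta_\pm$ show that the limit lies in $\mathcal W$ and is a minimizer. The convergence is strong, because $F$ is a positive multiple of the squared $\Sigma$-norm plus weakly continuous terms. This proves assertion 1 and compactness of the set of minimizers.

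For Lyapunov stability we use the argument of Ref. [22]. If initial data approach this set, their solutions at arbitrary times form a minimizing sequence in $\mathcal W$, and so approach the set too. Each minimizer is stationary with $Q\ge0$, and is therefore spectrally stable. This proves assertion 3.

**Step 5: the profile.** In the rescaled form of (3), drop the kinetic and barrier terms of $F$ and complete the square. With (B), this gives

$$
\tfrac12\int(|\psi|^2-\rho)^2+\int(r^2/2-1)_+|\psi|^2\le\tfrac12\int(\rho^2-\eta^4)+\xi^2\mathcal G(u)\le o(1).
$$

Hence $|\psi|^2\to\rho$ in $L^1(\mathbb R^2)$.

On the reservoirs, (A), (B) and the Poincaré inequality show that $\psi$ is $L^2$-close to $\sqrt\rho\,z_{\rm in}$ and $\sqrt\rho\,z_{\rm out}$, respectively. The remaining mass is at most $\int_{r>R_1}\rho+o(1)$. We may let $R_1\uparrow\sqrt2$ after $\mu\to\infty$, since $\theta$ and $z_{\rm in}$ do not depend on $R_1$.

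Choosing $\alpha=\arg z_{\rm in}+\theta/2$ and using (19), we obtain

$$
\|\psi-e^{i\alpha}\phi_{\rm TF}\|_2\le\big(|\theta|/2+o(1)\big)\|\phi_{\rm TF}\|_2 .
$$

By (19), $|\theta|\le\delta+o(1)$ throughout $\mathcal W$. By (16) and (19), $\theta=o(1)$ for the minimizers. This proves assertion 2. ∎

The minimizers satisfy $|\psi|\le\eta$, so their density decays exponentially into the barrier. The ring is dark except at the two gaps, which occupy a vanishing fraction of its circumference.

## IV. Conclusions and Future Challenges

We have shown that a ring dark soliton at any chemical potential lies arbitrarily close to a state that is orbitally stable for all time, in a trap modified only near its nodal circle. This state has no negative-energy modes, so the oscillatory instabilities found in Ref. [9] cannot occur. It also attracts nearby states under damping. The same holds for every real stationary state in two or three dimensions, with the trap modified only where the density is small. At large chemical potential, a repulsive ring with two gaps already locks the phase jump.

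The results have limits. The stabilized states carry circulation and are not exactly nodal, as Proposition 1(a) requires of any minimizer. Theorem 1 does not bound the amplitude of $W$, and its stability neighborhood depends on $\varepsilon$ and need not contain $\phi$ itself. Theorem 2 proves stability of the set of minimizers rather than of a single orbit, and gives no explicit threshold for $\mu$.

It would be useful to determine that threshold, and to find a protocol that prepares the two opposite currents, for instance by phase imprinting while the barrier is raised. Whether a static potential can make an exactly nodal RDS Lyapunov stable for all time is not decided here. By Proposition 1(a), such stability could not come from energy minimality.
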